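\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\best}{top}

\title{Full Implementation by Pick-an-object Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bó and Hakimov showed that an individually rational allocation rule has a pick-an-object (PAO) mechanism with a truthful perfect ex-post equilibrium exactly when it is strategy-proof and satisfies monotonic discoverability. We remove individual rationality from that theorem, and then ask when \emph{every} equilibrium can be made to produce the rule. We answer this for individually rational rules in which no agent can change who is left unassigned without changing her own assignment. This class includes deferred acceptance and the non-bossy rules. Exactly one more condition is needed, which we call accessibility. The result follows from a description of all equilibrium outcomes in terms of the fixed points of a monotone operator. We also characterize when truthful play can be made the unique equilibrium by menus that depend only on an agent's own choices, and show that top trading cycles qualifies. Outside this class, both problems are coNP-hard, even for five agents and a rule given as a complete table.
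\end{abstract}

\maketitle

\noindent\emph{Keywords}: Market Design, Matching, Sequential Mechanisms, Full Implementation, Ex-post Equilibrium.

\section{Introduction}

A designer who allocates school seats or houses need not ask for complete rankings. In the \textit{pick-an-object} (PAO) mechanisms of \citet{BH24}, each participant chooses one item from a menu, chooses again from a smaller menu if she is turned down, and leaves with her final choice. Their main theorem identifies the individually rational rules for which such a mechanism makes truthful choices a perfect ex-post equilibrium. These are the rules that are strategy-proof and satisfy a condition called monotonic discoverability.\footnote{This is their Theorem 2, which builds on their Theorem 1. References to that paper follow the version of February 2023, arXiv:2012.01025.}

That theorem guarantees one good equilibrium and leaves open what the others look like. Bó and Hakimov exclude other equilibria in two cases, Gale-Shapley deferred acceptance (DA) and resource monotonic rules. In general they cannot be excluded. There is a two-agent rule that satisfies all of the conditions of the theorem and has a bad equilibrium in every PAO mechanism for it.

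In this paper we strengthen the characterization to \textit{full} implementation, under which every equilibrium produces the intended allocation. As a preliminary step, we show that the original characterization holds without individual rationality, and that truthful play can always be made dominant after every history (Propositions \ref{prop:seq} and \ref{prop:impl}).

Our main results concern individually rational rules that are \textit{participation non-bossy}: an agent who does not change her own assignment cannot change the set of unassigned agents. This is weaker than non-bossiness, and DA satisfies it. For such rules, full implementation requires exactly one more condition (Theorem \ref{thm:full}). Start with the objects that each agent can get when all the others choose to stay out. Add those she can get when the others' first choices are among the objects found so far, and repeat. The rule is \textit{accessible} if this process reaches every object that each agent could ever receive.

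Theorem \ref{thm:full} follows from a description of all equilibrium outcomes (Theorem \ref{thm:all}). Each fixed point of the operator behind this process yields an equilibrium of every PAO mechanism for the rule. A mechanism that calls agents one at a time after the first period has no other equilibrium outcomes. We then determine when truthful play can be made the only equilibrium, using menus that depend only on an agent's own choices (Theorem \ref{thm:unique}). In particular, top trading cycles (TTC), with any capacities and priorities, has a PAO mechanism in which truthful play is both dominant and the unique equilibrium.

One would like a similar condition for all individually rational rules. Theorem \ref{thm:hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, none can be checked in polynomial time, even if the rule is presented as a complete table. All the conditions above can be checked in polynomial time from such a table.

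\subsection*{Related Literature}

The model and monotonic discoverability are due to \citet{BH24}. Their two uniqueness results give sufficient conditions for a particular mechanism, in which several agents may move at once; see also \citet{BH22} for DA. Our conditions are necessary and sufficient for the existence of a suitable mechanism. They do not imply those two results.

\citet{MZ22} study the larger family of menu mechanisms, in which an agent need not receive her last choice. They give conditions for ex-post and full implementation in everywhere dominant strategies. We take from them that notion, and the idea that uninformative menus turn an ex-post equilibrium into a dominant one. Full implementation in our sense must also control equilibria whose strategies are not dominant.

\citet{BM08} study full ex-post implementation with unrestricted mechanisms, and \citet{H19} studies joint implementation in dominant strategies and ex-post equilibrium with private values. The idea that sequential moves and non-bossiness eliminate bad equilibria appears in \citet{SV21}. Our Lemma \ref{lem:backward} is an argument of that kind under a weaker non-bossiness condition. Most of our work concerns the first period of a PAO mechanism, in which everyone moves at once. We repeatedly use the insight of \citet{AM19} that a strategy-proof, individually rational rule is determined by whom it leaves unassigned. Finally, the rejection procedure in Proposition \ref{prop:seq} adapts that of \citet{BH24} and resembles the local priority algorithms of \citet{RA23}.

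\section{Examples}

In the two examples below, $\emptyset$ stands for remaining unassigned, and an object is acceptable if it is preferred to $\emptyset$.

\begin{example}[\emph{A bad equilibrium that no PAO mechanism avoids}]\label{ex:cold}
Agents 1 and 2 both receive $o$ if both find it acceptable. Otherwise both receive $\emptyset$. This rule is strategy-proof and non-bossy, and it is easy to run as a PAO mechanism. But any such mechanism must first offer $\{o,\emptyset\}$ to both agents. If every type of one agent picks $\emptyset$, the other loses nothing by doing the same. So there is an equilibrium in which $o$ is never assigned.
\end{example}

\begin{example}[\emph{A bad equilibrium that a PAO mechanism removes}]\label{ex:warm}
Add an object $y$ and an agent 3, who receives $y$ if she finds it acceptable and $\emptyset$ otherwise. If she does not take $y$, each of agents 1 and 2 receives the better of $y$ and $\emptyset$. If she takes it, they are assigned as in Example \ref{ex:cold}.

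In the direct mechanism, it is still an ex-post equilibrium for 1 and 2 to declare $o$ unacceptable. In a PAO mechanism, however, both of them may pick $y$ and lose it to agent 3. If they are then called one after the other, the second has reason to pick $o$ whenever she likes it, and therefore so does the first. This in turn makes $o$ worth picking in the first period.
\end{example}

What separates the examples is whether $o$ can be reached from first choices that agents already have reason to make.

\section{Model}

There is a finite set $A$ of \textbf{agents} and a finite set $O$ of \textbf{objects}, which includes the \textbf{null object} $\emptyset$. The preference, or type, of agent $i$ is any strict ranking $P_i$ of $O$, with weak version $R_i$. We write $\best(P_i,B)$ for her best object in $B\subseteq O$, and $\best(P_i)=\best(P_i,O)$. An object is \textbf{acceptable} if it is ranked above $\emptyset$. A list such as $(x,y,\emptyset)$ denotes a ranking that begins with those entries. When $x=\emptyset$, we read $(x,\emptyset)$ as $(\emptyset)$.

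A \textbf{rule} $\varphi$ maps each profile $P$ to an \textbf{allocation} $\varphi(P):A\to O$. It is \textbf{individually rational} if $\varphi_i(P)\,R_i\,\emptyset$ for all $i$ and $P$. Define
\[
B_i(P_{-i})=\{\varphi_i(P'_i,P_{-i}):P'_i\text{ a ranking}\},\qquad X_i=\bigcup_{P_{-i}}B_i(P_{-i}).
\]
We call $B_i(P_{-i})$ an \textbf{option set} of $i$. The rule is \textbf{strategy-proof} if $\varphi_i(P)=\best(P_i,B_i(P_{-i}))$ for all $i$ and $P$. Under individual rationality, every option set contains $\emptyset$.

In the first period of a \textbf{PAO mechanism} $\mathbb S$, every agent picks an object from a menu. An agent's \textbf{choice history} lists her menus and picks so far. A \textbf{history} is a list of choice histories, one per agent, that can occur in $\mathbb S$; this includes the empty history at the start. After each non-empty history, the mechanism does one of two things:
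\begin{itemize}
\item It stops and assigns each agent her last pick.
\item It calls some agents to pick again. Each of them receives a non-empty subset of her previous menu that excludes her previous pick.
\end{itemize}

The mechanism is \textbf{one-at-a-time} if it calls a single agent in every period after the first. It has \textbf{private menus} if the menu that an agent receives, whenever she is called, is determined by her own choice history. A special case is that of \textbf{full menus}, where she is offered everything she has not yet picked.

A \textbf{strategy} chooses from the current menu as a function of that menu and the agent's own choice history. It is defined on the pairs of these that can occur. The \textbf{straightforward strategy} for $P_i$ picks $\best(P_i,M)$ from each menu $M$. The mechanism \textbf{sequentializes} $\varphi$ if straightforward play of each profile $P$ results in $\varphi(P)$.

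\subsection{Monotonic discoverability}

For an allocation $\mu$, let $\mathcal L(P,\mu)$ be the set of profiles in which the ranking of each agent $i$ coincides with $P_i$ from the top down to and including $\mu(i)$.

\begin{defn}[\citealp{BH24}]
A rule $\varphi$ satisfies \textbf{monotonic discoverability} if, whenever $\varphi(P)\neq\mu$, some agent $i$ has $\varphi_i(P')\neq\mu(i)$ for all $P'\in\mathcal L(P,\mu)$.
\end{defn}

\begin{prop}\label{prop:seq}
A rule is sequentialized by some PAO mechanism if and only if it satisfies monotonic discoverability. The mechanism can be taken to be one-at-a-time with full menus.
\end{prop}

This is Theorem 1 of \citet{BH24} without individual rationality.\footnote{Their proof uses a canonical mechanism that offers only objects the agent might receive. Such menus can lose information, even under individual rationality. Suppose that agent 1 always receives $\emptyset$, and that agent 2 receives $o$ exactly when both find it acceptable. The canonical mechanism offers agent 1 only $\emptyset$, and never learns her preference. Full menus avoid this problem.}

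\section{Implementation in Pick-an-Object Mechanisms}

Let $\mathcal O^h(\sigma)$ be the allocation reached when the strategy profile $\sigma$ is played from the history $h$. A \textbf{type-strategy} $\Sigma_i$ assigns a strategy to each type of $i$. A profile $\Sigma$ is a \textbf{perfect ex-post equilibrium}, or simply an \textbf{equilibrium}, if
\[
\mathcal O^h_i\big(\Sigma_i(P_i),\Sigma_{-i}(P_{-i})\big)\ R_i\ \mathcal O^h_i\big(\sigma_i,\Sigma_{-i}(P_{-i})\big)
\]
for all $i$, $h$, $P$ and $\sigma_i$. Its \textbf{outcome rule} maps $P$ to the allocation that $\Sigma(P)$ produces from the start. The type-strategy $\Sigma_i$ is \textbf{everywhere dominant} if the same comparison holds with arbitrary strategies in place of $\Sigma_{-i}(P_{-i})$.

\begin{defn}
A PAO mechanism \textbf{implements} $\varphi$ if it sequentializes $\varphi$ and straightforward play is an equilibrium. It \textbf{fully implements} $\varphi$ if, in addition, every equilibrium has outcome rule $\varphi$. It \textbf{uniquely implements} $\varphi$ if it implements $\varphi$ and has no other equilibrium.
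\end{defn}

\begin{prop}\label{prop:impl}
A rule is implemented by some PAO mechanism if and only if it is strategy-proof and satisfies monotonic discoverability. In that case, the mechanism can be chosen so that straightforward play is everywhere dominant.
\end{prop}

\subsection{Full implementation}

From now on we consider individually rational rules. A rule is \textbf{non-bossy} if $\varphi_i(P)=\varphi_i(P'_i,P_{-i})$ implies $\varphi(P)=\varphi(P'_i,P_{-i})$. DA violates this condition but satisfies the following one.

\begin{defn}
A rule $\varphi$ is \textbf{participation non-bossy} if $\varphi_i(P)=\varphi_i(P'_i,P_{-i})$ implies that the same agents receive $\emptyset$ in $\varphi(P)$ and in $\varphi(P'_i,P_{-i})$.
\end{defn}

A \textbf{submarket} is a list $Y=(Y_i)_{i\in A}$ of subsets of $O$, each containing $\emptyset$. Define the submarket $F(Y)$ by
\[
F_i(Y)=\bigcup\big\{B_i(P_{-i}):\ \best(P_j)\in Y_j\text{ for all }j\neq i\big\}.
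\]
Only the first choices of the other agents are restricted. We say that $Y$ is \textbf{self-sustaining} if $F(Y)=Y$.

The operator $F$ is monotone with respect to inclusion, and $F_i(Y)\subseteq X_i$. Put $Y^0_i=\{\emptyset\}$ and $Y^{t+1}=F(Y^t)$. This sequence increases to the least self-sustaining submarket, which we denote by $Y^*$.

\begin{defn}
A rule is \textbf{accessible} if $Y^*=X$.
\end{defn}

\begin{thm}\label{thm:full}
Let $\varphi$ be individually rational and participation non-bossy. Some PAO mechanism fully implements $\varphi$ if and only if $\varphi$ is strategy-proof, satisfies monotonic discoverability, and is accessible. In that case, every one-at-a-time mechanism that sequentializes $\varphi$ fully implements it, and one of them makes straightforward play everywhere dominant.
\end{thm}

The three conditions remain necessary without participation non-bossiness. In Example \ref{ex:cold} we have $Y^1=Y^0\neq X$. In Example \ref{ex:warm}, the first step adds $y$ for everyone and the second adds $o$ for agents 1 and 2, so that rule is accessible.

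Theorem \ref{thm:full} is a consequence of the next result, which also describes what happens when accessibility fails. Let $P_i^Y$ be obtained from $P_i$ by moving the elements of $Y_i$ to the top, in their original order, and let $\varphi^Y(P)=\varphi(P^Y)$. Thus $\varphi^Y$ applies the rule as if everything outside the submarket were unacceptable.

\begin{thm}\label{thm:all}
Let $\varphi$ be individually rational, participation non-bossy and strategy-proof, and let $\mathbb S$ sequentialize $\varphi$.
\begin{enumerate}
\item[(a)] For every self-sustaining $Y$, some equilibrium of $\mathbb S$ has outcome rule $\varphi^Y$. Distinct self-sustaining submarkets give distinct rules.
\item[(b)] If $\mathbb S$ is one-at-a-time, its equilibria have no other outcome rules.
\item[(c)] The submarket $X$ is self-sustaining, and $\varphi^X=\varphi$.
\end{enumerate}
\end{thm}

One-at-a-time mechanisms therefore have the smallest possible set of equilibrium outcome rules, whatever their menus and their order of calls.

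In standard markets, accessibility holds after a single step. Given positive capacities, call a rule \textbf{non-wasteful} if it respects them and no agent ever prefers an object with a free unit to her own assignment.

\begin{cor}\label{cor:full}
The following rules are fully implemented by a PAO mechanism in which straightforward play is everywhere dominant:
\begin{enumerate}
\item[(a)] every individually rational, non-wasteful, non-bossy rule that is implemented by some PAO mechanism;
\item[(b)] agent-proposing DA in matching with contracts, when the institutions have fixed preferences satisfying substitutability and the law of aggregate demand.
\end{enumerate}
\end{cor}

\subsection{Uniqueness of the straightforward equilibrium}

Full implementation still allows an agent to reverse two objects that are never available to her together. The next condition excludes this.

\begin{defn}
A rule satisfies \textbf{joint availability} if, for any two option sets $B,B'$ of an agent and any $x\in B$ and $y\in B'$, she has an option set $B''$ with $\{x,y\}\subseteq B''\subseteq B\cup B'$.
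\end{defn}

\begin{thm}\label{thm:unique}
Let $\varphi$ be individually rational and participation non-bossy. Some PAO mechanism with private menus uniquely implements $\varphi$ if and only if $\varphi$ is strategy-proof and accessible and satisfies monotonic discoverability and joint availability. In any such mechanism, straightforward play is everywhere dominant.
\end{thm}

\begin{cor}\label{cor:unique}
For any positive capacities and strict priority orders over the agents, DA and TTC each have a PAO mechanism in which straightforward play is everywhere dominant and is the unique equilibrium.
\end{cor}

\subsection{Rules that are not participation non-bossy}

Without participation non-bossiness, agents can sustain a bad equilibrium by asking for objects that they do not want.

\begin{example}[\emph{An accessible rule that cannot be fully implemented}]
There are two agents and $O=\{o,\emptyset\}$. An agent receives $o$ exactly when she is the only one who finds it acceptable. This rule is strategy-proof and accessible, and it satisfies monotonic discoverability. But it is an equilibrium for every type to pick $o$ first, and then both agents always receive $\emptyset$.
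\end{example}

Requests of this kind can encode the colorings of a graph.

\begin{thm}\label{thm:hard}
Given the complete table of a rule, it is coNP-hard to decide whether some PAO mechanism fully implements it. The same holds for unique implementation, with or without the restriction to private menus. These statements hold even for five-agent rules that are individually rational, strategy-proof and accessible and satisfy monotonic discoverability and joint availability.
\end{thm}

Each condition in Theorems \ref{thm:full} and \ref{thm:unique} can be checked by enumeration in time polynomial in the size of the table. For accessibility, note that the sequence $Y^t$ is constant after at most $|A||O|$ steps. Unless $\mathrm P=\mathrm{NP}$, no conditions with this property extend either theorem to all individually rational rules.

\section{Conclusion}

For individually rational and participation non-bossy rules, the only obstacle between implementation and full implementation is a coordination failure in the first period. Accessibility says exactly when that failure cannot occur, and calling agents one at a time removes all others. The price is a larger number of periods.

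Our results use pure strategies, as does the original model, and those on full and unique implementation rely on individual rationality. We have not characterized unique implementation by mechanisms whose menus depend on the other agents' choices.

\appendix

\section{Proofs}

\subsection*{Proof of Proposition \ref{prop:seq}}

Suppose that $\varphi$ satisfies monotonic discoverability. We use full menus. For a non-empty history $h$, let $\mu^h$ list the agents' last picks. Let $\mathcal P(h)$ be the set of profiles in which each ranking begins with the agent's picks, in order.

Call $i$ \emph{rejectable} at $h$ if $\varphi_i(P)\neq\mu^h(i)$ for all $P\in\mathcal P(h)$. The mechanism calls the first rejectable agent in a fixed order, and stops if there is none. Since $\mathcal P(h)$ shrinks along a play, the agent who is called receives none of her picks at any profile in $\mathcal P(h)$. Her menu is therefore non-empty.

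If straightforward play of $P$ ends at $h$, then $\mathcal P(h)=\mathcal L(P,\mu^h)$ and nobody is rejectable. Monotonic discoverability gives $\varphi(P)=\mu^h$.

Conversely, let a PAO mechanism sequentialize $\varphi$. Fix $P$ and $\mu$, and suppose that each agent $i$ has a profile $P^i\in\mathcal L(P,\mu)$ with $\varphi_i(P^i)=\mu(i)$. We show by induction on periods that all profiles in $\mathcal L(P,\mu)$ generate the same straightforward play.

Suppose that the plays agree so far and that $i$ receives a menu $M$. Her final assignment lies in $M$, and at $P^i$ it is $\mu(i)$. Hence $\mu(i)\in M$, so her best object in $M$ is the same throughout $\mathcal L(P,\mu)$. This completes the induction. It follows that $\varphi_i(P)=\varphi_i(P^i)=\mu(i)$ for every $i$. \qed

\subsection*{Proof of Proposition \ref{prop:impl}}

For a history $h$, let $(h*P)_i$ be the ranking that lists the picks of $i$ in $h$, in order, and then the remaining objects according to $P_i$.

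\begin{lem}\label{lem:play}
Let $\mathbb S$ sequentialize $\varphi$.
\begin{enumerate}
\item[(a)] The first menu of $i$ contains $X_i$.
\item[(b)] Straightforward play of $P$ from $h$ results in $\varphi(h*P)$.
\item[(c)] Suppose that $\varphi$ is strategy-proof and that the agents other than $i$ play straightforwardly for $P_{-i}$ from $h$. Then every strategy of $i$ gives her an element of $B_i((h*P)_{-i})$, and the straightforward strategy for $P_i$ is optimal for that type.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because menus are nested.

Each pick of $i$ in $h$ is the best element of its menu under $(h*P)_i$, because earlier picks are absent from later menus. Moreover, $(h*P)_i$ orders all her future menus as $P_i$ does. So straightforward play of $h*P$ from the start reaches $h$ and then continues as straightforward play of $P$. This proves (b).

For (c), let a strategy of $i$ lead from $h$ to the terminal history $g$. By the same reasoning, straightforward play of $((g*P)_i,(h*P)_{-i})$ generates $g$. So $i$ receives $\best((g*P)_i,B)$, where $B=B_i((h*P)_{-i})$. Straightforward play gives her $\best((h*P)_i,B)$. Both rankings begin with her picks in $h$. If $B$ contains one of those picks, the two assignments coincide. Otherwise, straightforward play gives her $\best(P_i,B)$.
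\end{proof}

\begin{lem}\label{lem:private}
If a mechanism with private menus sequentializes a strategy-proof rule, then straightforward play is everywhere dominant.
\end{lem}

\begin{proof}
Fix $h$ and a strategy of agent $j$. With private menus, her successive picks after $h$ form a fixed sequence of distinct objects. The other agents affect only how far along this sequence she goes. From $h$ on, she therefore plays straightforwardly for any ranking that begins with the sequence. Now apply Lemma \ref{lem:play}(c).
\end{proof}

Proposition \ref{prop:seq} and Lemma \ref{lem:private} give sufficiency and dominance. Conversely, let a mechanism implement $\varphi$. Monotonic discoverability follows from Proposition \ref{prop:seq}. Strategy-proofness follows because type $P_i$ could obtain $\varphi_i(P'_i,P_{-i})$ by playing straightforwardly for $P'_i$. \qed

\subsection*{Proof of Theorems \ref{thm:full} and \ref{thm:all}}

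We first reduce the problem to the agents' first picks, and then classify those.

Let $\varphi$ be strategy-proof. A \textbf{first-pick plan} $\alpha$ assigns to each type $P_i$ of each agent a ranking $\alpha_i(P_i)$, obtained from $P_i$ by moving one object to the top. That object may be at the top already. The plan is \textbf{self-enforcing} if
\[
\varphi_i(\alpha(P))=\best\big(P_i,\,B_i(\alpha_{-i}(P_{-i}))\big)\qquad\text{for all $i$ and $P$.}
\]
Its \textbf{range} is then the list of sets
\[
Y_i=\{\varphi_i(\alpha(P)):P\text{ a profile}\}=\bigcup_{P_{-i}}B_i(\alpha_{-i}(P_{-i})).
\]

\begin{lem}\label{lem:plan}
Let $\mathbb S$ sequentialize a strategy-proof rule $\varphi$. Let $\alpha$ be self-enforcing, with $\best(\alpha_i(P_i))\in X_i$ for all $i$ and $P_i$. Then $\mathbb S$ has an equilibrium with outcome rule $\varphi\circ\alpha$.
\end{lem}

\begin{proof}
Let type $P_i$ pick $\best(\alpha_i(P_i))$ first, as Lemma \ref{lem:play}(a) allows, and play straightforwardly afterward. This is optimal at every non-empty history by Lemma \ref{lem:play}(c).

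From the empty history, each agent $j$ acts as if she were straightforward for $\alpha_j(P_j)$, so the outcome is $\varphi(\alpha(P))$. By Lemma \ref{lem:play}(c), a deviation gives $i$ an element of $B_i(\alpha_{-i}(P_{-i}))$. She already receives the best of these.
\end{proof}

\begin{lem}\label{lem:backward}
Let $\varphi$ be individually rational, participation non-bossy and strategy-proof. Let $\Sigma$ be an equilibrium of a one-at-a-time mechanism that sequentializes $\varphi$. Then
\begin{equation}\label{eq:cont}
\mathcal O^h(\Sigma(P))=\varphi(h*P)
\end{equation}
for every $P$ and every non-empty history $h$. Moreover, the first picks of $\Sigma$ define a self-enforcing plan $\alpha$, and the outcome rule of $\Sigma$ is $\varphi\circ\alpha$.
\end{lem}

\begin{proof}
We prove \eqref{eq:cont} by backward induction. At terminal histories it follows from Lemma \ref{lem:play}(b).

Suppose that $i$ is called at $h$, and fix her type $P_i$. Let $x$ be her best object in the menu and $y$ her equilibrium pick. Denote the resulting histories by $h^x$ and $h^y$. By induction, the equilibrium outcome from $h$ is $\varphi(h^y*P)$, and a one-time deviation to $x$ yields $\varphi(h^x*P)$. By Lemma \ref{lem:play}(b), these are also the outcomes of picking $y$ or $x$ when all later play is straightforward. In particular, $\varphi(h^x*P)=\varphi(h*P)$.

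The equilibrium condition says that $y$ is at least as good a pick as $x$, and Lemma \ref{lem:play}(c) says the reverse. Hence
\begin{equation}\label{eq:indiff}
\varphi_i(h^x*P)=\varphi_i(h^y*P)\qquad\text{for every }P_{-i}.
\end{equation}

The profiles $h^x*P$ and $h^y*P$ differ only in the ranking of $i$. Suppose that some $j\neq i$ receives $u$ at one of them and, at the other, an object that $(h*P)_j$ ranks below $u$. By individual rationality, $u$ is acceptable under $(h*P)_j$. Since $u$ results from a play starting at $h$, it is either the last pick of $j$ in $h$ or an object she has not picked. So $(h*P)_j$ ranks all her picks in $h$ weakly above $u$.

Now replace $P_j$ by $(u,\emptyset)$, which leaves her two option sets unchanged. The acceptable objects under the new $(h*P)_j$ are her picks in $h$ and $u$, with $u$ last. All of them were weakly above $u$ before. So she receives $u$ at one profile and $\emptyset$ at the other. Given \eqref{eq:indiff}, this contradicts participation non-bossiness. This proves \eqref{eq:cont}.

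If $h$ is the history after the first period under $\Sigma(P)$, then $h*P=\alpha(P)$. So the outcome rule is $\varphi\circ\alpha$. Suppose that $i$ instead picks the best object in her first menu. By \eqref{eq:cont} and Lemma \ref{lem:play}(a), she then receives $\best(P_i,B_i(\alpha_{-i}(P_{-i})))$. This deviation is unprofitable, so $\alpha$ is self-enforcing.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:classify}
Let $\varphi$ be individually rational, participation non-bossy and strategy-proof. If $\alpha$ is a self-enforcing plan with range $Y$, then $F(Y)=Y$ and $\varphi\circ\alpha=\varphi^Y$.
\end{lem}

\begin{proof}
Call a type $P_j$ \emph{simple} if $\best(P_j)\in Y_j$ and no other object of $Y_j$ is acceptable. We first observe:
\begin{equation}\label{eq:simple}
\text{if $P_j$ is simple, then $\alpha_j(P_j)=P_j$ or $\best(\alpha_j(P_j))\notin Y_j$.}
\end{equation}
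To see this, suppose that $z=\best(\alpha_j(P_j))\in Y_j$. Then $j$ receives $z$ at $\alpha(P)$ for some $P_{-j}$. Since $\alpha$ is self-enforcing, $z\,R_j\,\emptyset$, so $z$ is $\best(P_j)$ or $\emptyset$. If $z=\emptyset$, she always receives $\emptyset$. As $\best(P_j)\in Y_j$ is sometimes in her option set, this requires $\best(P_j)=\emptyset$. In both cases $z=\best(P_j)$.

\medskip
\noindent\textbf{Step 1: first choices in $Y$ create no options outside $Y$.}
Call a list $(S_l)_{l\in A}$ of sets of rankings \emph{confined} if $B_k(Q_{-k})\subseteq Y_k$ for every $k$ and every $Q_{-k}\in\prod_{l\neq k}S_l$. The images of the maps $\alpha_l$ form a confined list.

Take any confined list that contains these images, and any agent $j$. We show that the list remains confined when we add to $S_j$ all rankings whose top lies in $Y_j$.

Fix $k\neq j$ and $x\notin Y_k$. Fix also a ranking in $S_l$ for each $l\neq j,k$. We omit these from the notation and write a profile as the pair of rankings of $j$ and $k$. Let $C$ be the option set of $j$ when $k$ reports $(x,\emptyset)$. Agent $k$ then receives $x$ or $\emptyset$. By participation non-bossiness, which of the two she receives depends only on the assignment of $j$. Call $w\in C$ \emph{blocking} if $k$ receives $\emptyset$ when $j$ receives $w$.

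By confinement, every ranking in $S_j$ selects a blocking object from $C$. We must show the same for the added rankings.

\emph{Every blocking object lies in $Y_j$.} Suppose that $w\notin Y_j$ is blocking. Let $N_j$ and $N_k$ be the images of the type $(\emptyset)$ under $\alpha_j$ and $\alpha_k$. By \eqref{eq:simple}, no object of $Y_j$ is acceptable under $N_j$, and likewise for $k$. Consider three profiles in turn.
\begin{itemize}
\item At $(N_j,N_k)$, both agents receive $\emptyset$, by confinement and individual rationality.
\item At $((w,\emptyset),N_k)$, agent $j$ still receives $\emptyset$, because her option set lies in $Y_j$. By participation non-bossiness, so does $k$.
\item At $((w,\emptyset),(x,\emptyset))$, agent $j$ receives $w$, and $k$ receives $\emptyset$ because $w$ is blocking.
\end{itemize}
Between the last two profiles, $k$ changes whether $j$ is assigned without changing her own assignment. This is a contradiction.

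\emph{Every added ranking selects a blocking object.} Let $Q_j$ have top $y\in Y_j$, and suppose that $w=\best(Q_j,C)$ is not blocking. If $w\in Y_j$, put $P_j=(w,\emptyset)$. If $w\notin Y_j$, then $y\notin C$, so $y\neq\emptyset$, and we put $P_j=(y,w,\emptyset)$.

In both cases $P_j$ is simple and $\best(P_j,C)=w$. By \eqref{eq:simple}, the ranking $\alpha_j(P_j)$ selects from $C$ either $w$ or an object outside $Y_j$. Neither is blocking, which contradicts $\alpha_j(P_j)\in S_j$.

We apply this enlargement to each agent in turn. The conclusion is that $B_k(Q_{-k})\subseteq Y_k$ whenever each $Q_l$ lies in the image of $\alpha_l$ or has its top in $Y_l$. In particular, $F_k(Y)\subseteq Y_k$.

\medskip
\noindent\textbf{Step 2: replacing $\alpha_i(P_i)$ by $P^Y_i$ changes no option set.}
For $D\subseteq A$, let $\alpha^D_l(P_l)$ equal $P_l^Y$ if $l\in D$, and $\alpha_l(P_l)$ otherwise. We show by induction on $|D|$ that
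\begin{equation}\label{eq:hybrid}
B_k(\alpha^D_{-k}(P_{-k}))=B_k(\alpha_{-k}(P_{-k}))\qquad\text{for all $k$ and $P_{-k}$.}
\end{equation}
This is trivial when $D$ is empty. Suppose that it holds for $D$, and let $D'=D\cup\{i\}$ with $i\notin D$. Nothing changes for $k=i$, so fix $k\neq i$ and $P_{-k}$.

By Step 1, the option sets of $k$ under $\alpha^D$ and $\alpha^{D'}$ both lie in $Y_k$. Both contain $\emptyset$. Take any other $x\in Y_k$, and let $P_k=(x,\emptyset)$. By \eqref{eq:simple} or by the definition of $P_k^Y$, the only object of $Y_k$ that is acceptable under $\alpha_k^D(P_k)$ is $x$. So, at each of the profiles $\alpha^D(P)$ and $\alpha^{D'}(P)$, agent $k$ is assigned exactly when $x$ is in her option set.

These two profiles differ only in the ranking of $i$. By the induction hypothesis, her option set at both is $B_i(\alpha_{-i}(P_{-i}))$. The ranking $\alpha_i(P_i)$ selects its $P_i$-best element because $\alpha$ is self-enforcing. The ranking $P_i^Y$ does so because the set lies in $Y_i$. By participation non-bossiness, $k$ is therefore assigned at both profiles or at neither. This proves \eqref{eq:hybrid} for $D'$.

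Finally, take $D=A$. Then
\[
\varphi_k(P^Y)=\best\big(P_k^Y,B_k(\alpha_{-k}(P_{-k}))\big)=\varphi_k(\alpha(P)).
\]
Also $Y_k=\bigcup_{P_{-k}}B_k(P^Y_{-k})\subseteq F_k(Y)$. Together with Step 1, this gives $F(Y)=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $Y$ be self-sustaining, and let $\alpha_i$ move $\best(P_i,Y_i)$ to the top of $P_i$. The image of $\alpha_i$ is the set of all rankings with top in $Y_i$. So the option sets $B_i(\alpha_{-i}(P_{-i}))$ have union $F_i(Y)=Y_i$. Since $\alpha_i(P_i)$ orders $Y_i$ as $P_i$ does, the plan is self-enforcing with range $Y$. As $Y_i\subseteq X_i$, Lemma \ref{lem:plan} gives an equilibrium with outcome rule $\varphi\circ\alpha$. This paragraph has not used participation non-bossiness.

By Lemma \ref{lem:classify}, that outcome rule is $\varphi^Y$. It determines $Y$, because $Y_i$ is the set of assignments that it gives to $i$. This proves (a). Part (b) follows from Lemmas \ref{lem:backward} and \ref{lem:classify}. For (c), apply Lemma \ref{lem:classify} to the identity plan, which is self-enforcing with range $X$.
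\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Suppose that $\mathbb S$ fully implements $\varphi$. Proposition \ref{prop:impl} gives strategy-proofness and monotonic discoverability. By the first paragraph of the previous proof, $\mathbb S$ has an equilibrium in which each $i$ receives only objects of $Y_i^*$. Its outcome rule is $\varphi$, so $Y^*=X$.

Conversely, suppose that the three conditions hold. Every self-sustaining submarket lies between $Y^*$ and $X$, so $X$ is the only one. By Lemma \ref{lem:play}(c) and Theorem \ref{thm:all}, every one-at-a-time mechanism that sequentializes $\varphi$ fully implements it. Proposition \ref{prop:seq} supplies one with full menus, to which Lemma \ref{lem:private} applies.
\end{proof}

\subsection*{Proof of Corollary \ref{cor:full}}

(a) If all other agents rank $\emptyset$ first, they are unassigned, and non-wastefulness gives $i$ her first choice. So $Y^1=X$, and Proposition \ref{prop:impl} and Theorem \ref{thm:full} apply.

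(b) Here an object is an institution together with contractual terms. \citet{HM05} show, under the stated conditions, that DA is stable and strategy-proof for the agents, and that all stable allocations leave the same agents unassigned. The algorithm is itself a PAO mechanism, so monotonic discoverability holds.

Suppose that $i$ receives $x$ both at $P$ and at $(P'_i,P_{-i})$. Both allocations remain stable when her ranking is replaced by $(x,\emptyset)$, since she then has her first choice. So they leave the same agents unassigned, and DA is participation non-bossy.

By substitutability, a contract that an institution chooses from some set is also chosen when offered alone. Hence $Y^1=X$, and Theorem \ref{thm:full} applies. \qed

\subsection*{Proof of Theorem \ref{thm:unique}}

The statement about dominance follows from Lemma \ref{lem:private}.

\medskip
\noindent\textbf{Sufficiency.} For $T\subseteq O$, let $M_i(T)$ be the union of the option sets of $i$ that are disjoint from $T$. Let $\mathbb S^0$ be the mechanism constructed for Proposition \ref{prop:seq}. Let $\mathbb S$ make the same calls as $\mathbb S^0$ after the same picks, but offer only $M_i(T)$ to an agent whose past picks form the set $T$.

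These menus are private and nested, and they exclude past picks. They are also non-empty. Indeed, when $\mathbb S^0$ calls $i$ at $h$, her option set at any profile in $\mathcal P(h)$ is disjoint from $T$.

We check that $\mathbb S$ sequentializes $\varphi$. Given $P_i$, define
\[
\omega_t=\best\big(P_i,M_i(\{\omega_1,\dots,\omega_{t-1}\})\big)
\]
for as long as the menu is non-empty, and let $\hat P_i$ begin with this sequence. Straightforward play of $P$ in $\mathbb S$ makes the same picks as straightforward play of $\hat P$ in $\mathbb S^0$. It therefore results in $\varphi(\hat P)$.

Every option set $B$ of $i$ contains some $\omega_t$. The first such $\omega_t$ is the $P_i$-best element of a superset of $B$. So $P_i$ and $\hat P_i$ always give $i$ the same assignment. Apply participation non-bossiness with another agent $j$ reporting $(x,\emptyset)$, for each $x$. This shows that replacing $P_i$ by $\hat P_i$ changes no option set of $j$, and hence no allocation. Replacing the rankings one by one gives $\varphi(\hat P)=\varphi(P)$.

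Now let $\Sigma$ be an equilibrium of $\mathbb S$. Suppose that some type $P_i$, after a choice history whose picks form the set $T$, picks $y$ instead of $x=\best(P_i,M_i(T))$. By joint availability, there is $P_{-i}$ such that $B_i(P_{-i})$ contains $x$ and $y$ and is disjoint from $T$.

Suppose first that this is her first pick, and let $\alpha$ be the plan of Lemma \ref{lem:backward}. Theorem \ref{thm:full} gives $\varphi\circ\alpha=\varphi$. Varying the type of $i$ in this identity shows that $B_i(\alpha_{-i}(P_{-i}))=B_i(P_{-i})$. So at $P$ she receives $y$ although $x$ is available, a contradiction.

Otherwise, let the others play straightforwardly for $P_{-i}$, and let $i$ play straightforwardly for a ranking that begins with her past picks, in order. None of these picks is in her option set. So play reaches a history $h$ at which she has made exactly these picks and is called again. By \eqref{eq:cont} and Lemma \ref{lem:play}(b), the equilibrium outcome from $h^y$ at $P$ is that of straightforward play. The whole play is then straightforward for $((h^y*P)_i,P_{-i})$, so she receives $y$. By the same argument, picking $x$ gives her $x$. This is a profitable deviation.

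\medskip
\noindent\textbf{Necessity.} Let a mechanism with private menus uniquely implement $\varphi$. By Theorem \ref{thm:full}, only joint availability remains to be shown. Suppose that it fails for agent $i$ at $B$, $B'$, $x$ and $y$. Then $x\neq y$.

Put $T=O\setminus(B\cup B')$. Let $Q$ rank the objects of $T$ first, then $x$, then $y$. Let $Q'$ be the same ranking with $x$ and $y$ interchanged. Every option set of $i$ either meets $T$ or omits one of $x$ and $y$. So $Q$ and $Q'$ always give her the same assignment. This remains true if $T$ is reordered in the same way in both.

When her option set is $B$, straightforward play for $Q$ ends with $x$. She therefore picks objects of $T$ until, at some choice history $\eta$, she picks $x$ from a menu $M$ disjoint from $T$. When her option set is $B'$, straightforward play for $Q'$ ends with $y$. Since menus are private, this play also reaches $(\eta,M)$. Hence $y\in M$.

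Modify straightforward play only by letting type $Q$ of agent $i$ pick $y$ at $(\eta,M)$. From a history at which her choice history is an initial segment of $\eta$, she now acts straightforwardly for $Q'$. By Lemma \ref{lem:play}(b) and the comparison of $Q$ and $Q'$ above, her assignment is unchanged. From any other history, her play is unchanged. All other strategies remain optimal by Lemma \ref{lem:private}. This is a second equilibrium, a contradiction. \qed

\subsection*{Proof of Corollary \ref{cor:unique}}

In TTC \citep{AS03}, each remaining agent points to her best unexhausted object, and leaves unassigned if that is $\emptyset$. Each unexhausted object points to its highest-priority remaining agent. The agents in a cycle leave with the objects they point to.

TTC is individually rational, non-wasteful, strategy-proof and non-bossy \citep{P00,AS03}. The last two properties follow, for any capacities, from the standard fact that the order of clearing cycles is irrelevant. One may first clear all cycles that avoid $i$. She then receives her best remaining object, and what follows depends only on which object that is. Asking an agent to point again when her object is exhausted turns the algorithm into a PAO mechanism.

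By the proof of Corollary \ref{cor:full}, it only remains to check joint availability for DA and TTC. We show that if $T$ is disjoint from an option set $B_i(P_{-i})$, then $O\setminus T$ is an option set of $i$. Taking $T=O\setminus(B\cup B')$ then completes the proof.

Let $q_r$ be the capacity of $r$. We first find disjoint sets $A_r$, for $r\in T$, each consisting of $q_r$ agents with higher priority than $i$ at $r$. Let $i$ declare exactly the objects of $T$ acceptable against $P_{-i}$, so that she is unassigned. Under DA, stability lets us take the agents assigned to $r$. Under TTC, agent $i$ remains until all of $T$ is exhausted, and we take the agents to whom $r$ points in the $q_r$ cycles that contain it. Each of them leaves in that cycle, so nobody is counted twice.

Now let the members of each $A_r$ report $(r,\emptyset)$, and let all remaining agents other than $i$ report $(\emptyset)$. Suppose that $i$ reports $(o,\emptyset)$. If $o\notin T$, she receives $o$ by non-wastefulness. If $o\in T$, DA rejects her.

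Under TTC, she could receive $o\in T$ only in a cycle. Let $r$ be the object pointing to her in that cycle. Somebody points to $r$, so $r\in T$. All members of $A_r$ must have left. Since $r$ is unexhausted, each of them left with a unit of $r$. But that exhausts $r$, a contradiction. Her option set is therefore $O\setminus T$. \qed

\subsection*{Proof of Theorem \ref{thm:hard}}

Deciding whether a graph is 3-colorable is NP-complete \citep{GJS76}. Given a graph $G$ with $N\geq2$ vertices, we construct a rule with two properties. If $G$ is 3-colorable, no PAO mechanism fully implements it. If $G$ is not, a mechanism with private menus uniquely implements it. This proves all the hardness statements at once.

\medskip
\noindent\textbf{The rule.} Let $k$ be the least integer with $k!\geq N$. The objects are $\emptyset$, three \emph{colors} $c_1,c_2,c_3$, and a set $L$ of $k$ \emph{letters}. Fix a map from the orderings of $L$ onto the vertices.

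A ranking is \emph{complete} if all letters are acceptable. It then \emph{names} the vertex associated with its ordering of $L$. Two rankings \emph{clash} if both are complete and at least one of the following holds:
\begin{itemize}
\item one of their tops is not a color;
\item they name the same vertex and have different tops;
\item they name adjacent vertices and have the same top.
\end{itemize}

Agents 4 and 5 always receive their first choices, which we denote by $s$ and $t$. Each of agents 1, 2 and 3 receives her best object in an option set determined as follows.
\begin{itemize}
\item If $s$ is not a color, each has the option set $(\{s,t\}\cap L)\cup\{\emptyset\}$.
\item If $s=c_i$, the two of them other than $i$ have the option set $\{\emptyset\}$. Agent $i$ has $O$ if the rankings of those two clash, and $\{\emptyset\}$ otherwise.
\end{itemize}

Since $k!\leq kN\leq N^2$, there are $(k+4)!\leq(N+4)^6$ rankings. So the table can be written in polynomial time.

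The rule is strategy-proof and individually rational by construction. To see that it is accessible, note that $Y^1_4=Y^1_5=O$, so $L\subseteq Y^2_i$ for $i\leq3$. Complete rankings with a letter on top clash, so $Y^3_i=O=X_i$. Joint availability holds because the option sets other than $O$ are exactly the sets $\{x,y,\emptyset\}$ with $x,y\in L\cup\{\emptyset\}$, which belong to agents 1, 2 and 3.

\medskip
\noindent\textbf{A mechanism.} In $\mathbb S$, all first menus are $O$, and agents 4 and 5 keep their picks $s$ and $t$. Every later menu consists of $\emptyset$ and the letters that the agent has not picked.

If $s$ is not a color, each of agents 1, 2 and 3 is called until her last pick lies in her option set. If $s=c_i$, the two of them other than $i$ are called until they have picked $\emptyset$. This reveals their tops and their acceptable letters, in order, and hence whether they clash. If they do, $i$ keeps her first pick. Otherwise she is called until she has picked $\emptyset$.

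This mechanism has private menus and sequentializes the rule. So monotonic discoverability holds, and straightforward play is an equilibrium.

\medskip
\noindent\textbf{Case 1: $G$ has a proper coloring $\chi$.} For agents 1, 2 and 3, let $\alpha$ move $\chi(v)$ to the top of each complete ranking that names $v$. Let it leave all other rankings, and those of agents 4 and 5, unchanged.

No two resulting rankings of agents 1, 2 and 3 clash. So their option sets contain no colors, and $\alpha$ is self-enforcing. By Lemma \ref{lem:plan}, every mechanism that sequentializes the rule has an equilibrium in which agent 1 never receives a color. Since $X_1=O$, full implementation fails.

\medskip
\noindent\textbf{Case 2: $G$ is not 3-colorable.} Take an equilibrium of $\mathbb S$. Agents 4 and 5 keep their picks, so they are straightforward.

Suppose that some type of an agent $i\leq3$, after a non-empty choice history, picks $y$ from a menu in which her best object is $x\neq y$. None of her past picks lies in $\{x,y,\emptyset\}$. So she also faces this decision at a history in which agents 4 and 5 picked $x$ and $y$. Either pick is final there, which contradicts equilibrium. All play after the first period is therefore straightforward. Let $\alpha$ be the plan given by the first picks.

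Write $\{1,2,3\}=\{i,j,l\}$. A complete type of one of these agents does not pick $\emptyset$ first, because she could obtain a letter whenever agent 4 ranks a letter first. So $\alpha_j$ and $\alpha_l$ map complete rankings to complete rankings.

Suppose that no ranking in the image of $\alpha_j$ clashes with one in the image of $\alpha_l$. For each vertex $v$, choose a complete ranking $P^v$ that names it. The rankings $\alpha_j(P^v)$ and $\alpha_l(P^v)$ must have colors on top. Hence they still name $v$, and so they have the same top, which we call $\chi(v)$. For adjacent $u$ and $v$, comparing $\alpha_j(P^u)$ with $\alpha_l(P^v)$ gives $\chi(u)\neq\chi(v)$. This is a proper coloring, a contradiction.

Thus the equilibrium play of some types of $j$ and $l$ produces a clash. Against those types and a type of agent 4 with top $c_i$, agent $i$ keeps whatever she picks first. Every type of $i$ therefore picks her best object first. Since $i$ was arbitrary, the equilibrium is the straightforward one. \qed

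\end{document}
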